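\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\git}{/\!/}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\begin{document}

\title[Ample divisors on $\M_{0,\A}$]{Ample divisors on $\M_{0,\A}$ from differentials with two poles\\ (and the log canonical models of $\M_{0,n}$)}
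\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Fedorchuk--Smyth ampleness theorem on $\M_{0,\A}$, and of the resulting description of the log canonical models of $\M_{0,n}$. The zeros of differentials with two poles express the divisor in question as a positive sum of all the boundary divisors. Ampleness then follows by induction from the Nakai--Moishezon criterion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The program proposed by Hassett in \cite{Hassett2} seeks modular descriptions of the log canonical models of moduli spaces of curves. In genus zero, with $n\geq 4$, these are the models
\[
\M_{0,n}(\alpha)=\Proj\bigoplus_{\ell\geq0}H^0\bigl(\M_{0,n},\ell(K_{\M_{0,n}}+\alpha\Delta)\bigr),
\]
where, as in all section rings below, $\ell$ is sufficiently divisible. Simpson \cite{Simpson} identified them assuming the $S_n$-equivariant $F$-conjecture, and Fedorchuk and Smyth \cite{FS} removed the assumption.

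\begin{theorem}[Simpson, Fedorchuk--Smyth]\label{T:Models}
Let $\alpha\in\Q$.
\begin{itemize}
\item[1.] If $\frac{2}{k+2}<\alpha\leq\frac{2}{k+1}$ for an integer $1\leq k\leq\lfloor\frac{n-1}{2}\rfloor$, then $\M_{0,n}(\alpha)\simeq\M_{0,(1/k,\dots,1/k)}$.
\item[2.] If $\frac{2}{n-1}<\alpha\leq\frac{2}{\lfloor n/2\rfloor+1}$, then $\M_{0,n}(\alpha)\simeq(\PP^1)^n\git\SL_2$, with the symmetric linearization.
\end{itemize}
\end{theorem}

The substance of this theorem is an ampleness statement. Let $\A^k_{n,m}$ consist of $n$ weights $1/k$ followed by $m$ weights $1$, where $k\geq1$ and $m+n/k>2$. On the space $\M_{0,\A^k_{n,m}}$ of weighted stable curves, set
\[
D_k(c):=c\psi_\sigma+(2c-1)\Delta_s+\psi_\tau-\Delta.
\]
Here $\psi_\sigma$ and $\psi_\tau$ are the sums of the cotangent classes at the first $n$ and last $m$ markings, $\Delta_s$ is the divisor where two markings coincide, and $\Delta$ is the divisor of singular curves.

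\begin{mainresult}[Fedorchuk--Smyth]
\hfill
\begin{itemize}
\item[(a)] $D_k(c)$ is ample for every rational $c\in\bigl(\frac{k+2}{2k+2},\frac{k+1}{2k}\bigr]$.
\item[(b)] $D_k\bigl(\frac{k+2}{2k+2}\bigr)$ is nef. Whenever the reduction morphism $\M_{0,\A^k_{n,m}}\to\M_{0,\A^{k+1}_{n,m}}$ is defined, this class is the pull-back of an ample class, so it has degree zero on exactly the contracted curves.
\end{itemize}
\end{mainresult}

Our aim is to give a simpler proof of both statements, valid in every characteristic. Let us recall the existing proofs. In \cite{FS}, one-parameter families are blown down to $\PP^1$-bundles, and inequalities between intersection numbers are followed case by case. An induction on $k$ and a perturbation argument then give ampleness. Alexeev and Swinarski \cite{AS} write the symmetric divisors as combinations of GIT polarizations, by solving a linear system of intersection numbers with $F$-curves. Kiem and Moon \cite{KiemMoon} combine these calculations with a construction of the symmetric spaces as blow-ups of $(\PP^1)^n\git\SL_2$.

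Closest to our argument is that of Moon \cite{Moon}, which builds on Fedorchuk's \cite{Fedorchuk} and allows arbitrary weights $a_i$. Moon writes the divisor, up to scale, as
\begin{equation}\label{E:Moon}
\pi_*\Bigl(\bigl(\omega+\sum a_i\sigma_i\bigr)\cdot\bigl(\omega+\tfrac12\sum\sigma_i\bigr)\Bigr),
\end{equation}
where $\pi$ is the universal curve. On a generically smooth one-parameter family the first factor is nef, by Koll\'ar's semipositivity theorem or by a direct argument in \cite{Fedorchuk}. A further argument shows that the second factor is effective there. This gives nefness, and ampleness is reached by perturbing and applying Kleiman's criterion.

We also start from \eqref{E:Moon}, but we need no nefness theorem, no one-parameter families and no perturbations. To see the idea, consider $\M_{0,n}$ and $L=\omega+\sum\sigma_l$. The differential $d\log\frac{z-p_i}{z-p_j}$ extends to a section of $\omega(\sigma_i+\sigma_j)$, whose zero divisor $Z_{ij}$ lies over the boundary. Since $L$ is trivial on each section,
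\[
\psi-\Delta=\pi_*(L^2)=\pi_*(L\cdot Z_{ij}).
\]
The right side is an effective sum of boundary divisors, simply because stability makes $L$ positive on each component of each fiber. (Written out, this is the familiar boundary expression for $\kappa_1$; see \cite{AC}.) For general weights, averaging over the pairs $i,j$ will show that \eqref{E:Moon} is a \emph{positive sum of all the boundary divisors}, without our having to compute the coefficients.

We can then use the induction by which Keel and McKernan \cite[Lemma 3.6]{KeelMcKernan} prove that $K_{\M_{0,n}}+\Delta$ is ample, with the Nakai--Moishezon criterion in place of the base point free theorem. For the induction to close up, we allow any coefficients $\geq\frac12$ in the second factor of \eqref{E:Moon}. The resulting Theorem \ref{T:Ample} could also be deduced from \cite{Fedorchuk,Moon}; our contribution is its proof.

Section \ref{S:Prelim} fixes notation and derives the pull-back formulae we need, which are bilinear versions of formulae in \cite{FS,Fedorchuk,Moon}. Section \ref{S:Positivity} produces the positive boundary expression. Section \ref{S:Ample} proves ampleness and deduces the Main Result and Theorem \ref{T:Models}.

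\section{Preliminaries on $\M_{0,\A}$}\label{S:Prelim}
The ground field is algebraically closed, and divisor classes are taken in $\Pic\otimes\Q$. For $x\in\Q^n$ and $I\subset\{1,\dots,n\}$, we write $x|_I$ for the subvector indexed by $I$, and $x_I=\sum_{i\in I}x_i$.

A \emph{weight vector} is an $n$-tuple $\A=(a_1,\dots,a_n)$ of rational numbers in $(0,1]$ with sum greater than $2$. A connected projective nodal curve $C$ of genus zero, with smooth marked points $p_1,\dots,p_n$, is \emph{$\A$-stable} if $\omega_C+\sum a_ip_i$ is ample and the markings at any one point have total weight at most $1$. A \emph{tail} is a component containing exactly one node. A singular curve has at least two tails. By stability each tail has weight greater than $1$, and hence at least two markings.

We use the following standard facts.
\begin{itemize}
\item[(i)] The $\A$-stable curves have a fine moduli space $\M_{0,\A}$. It is a smooth projective variety of dimension $n-3$, containing the affine variety $M_{0,n}$ as an open subset \cite[Theorem 2.1]{Hassett1}. We write $\pi\colon\C\to\M_{0,\A}$ for the universal curve, $\sigma_i$ for its sections, and $\omega$ for its relative dualizing sheaf.
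\item[(ii)] The singular curves form a normal crossing divisor $\Delta$. Near a node, $\C$ has equation $uv=s$, where $s$ defines the corresponding branch of $\Delta$ \cite[\S3.3]{Hassett1}. In particular, $\C$ is smooth.
\item[(iii)] If $\B$ is a weight vector with $b_i\leq a_i$ for all $i$, there is a birational reduction morphism $\phi\colon\M_{0,\A}\to\M_{0,\B}$. It is induced by a contraction $\rho\colon\C\to\C'$ onto a $\B$-stable family, which successively collapses the components of fibers on which $\omega+\sum b_i\sigma_i$ is not ample \cite[\S4]{Hassett1}.
\item[(iv)] Put $\psi_i=\pi_*(\omega\cdot\sigma_i)=-\pi_*(\sigma_i^2)$ and $\psi=\sum\psi_i$. Grothendieck--Riemann--Roch gives Mumford's relation $\pi_*(\omega^2)=-\Delta$ on $\M_{0,\A}$, and the formula $K_{\M_{0,n}}=\psi-2\Delta$; see \cite[\S3.E]{HM} and \cite[\S3.3]{Hassett1}.
\end{itemize}

\begin{definition}
For $x,y\in\Q^n$, define
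\[
L_x:=\omega+\sum_i x_i\sigma_i\quad\text{on }\C,\qquad\quad
\pair{x}{y}:=\pi_*(L_x\cdot L_y)\quad\text{on }\M_{0,\A}.
\]
We write $\bh=(\frac12,\dots,\frac12)$.
\end{definition}
The formation of $\pi_*(L_x\cdot L_y)$ commutes with base change. Expanding the product and using (iv), we find
\begin{equation}\label{E:Expand}
\pair{x}{\bh}=\sum_i\frac{1+x_i}{2}\,\psi_i+\sum_{i<j}\frac{x_i+x_j}{2}\,\pi_*(\sigma_i\cdot\sigma_j)-\Delta.
\end{equation}
Now $\Delta_s=\sum_{i<j}\pi_*(\sigma_i\cdot\sigma_j)$, and a section of weight $1$ meets no other. So on $\M_{0,\A^k_{n,m}}$ we have
\begin{equation}\label{E:Dk}
D_k(c)=\pair{x}{\bh},\qquad x=(\underbrace{t,\dots,t}_n,\underbrace{1,\dots,1}_m),\quad t=2c-1.
\end{equation}

The \emph{boundary} $\partial:=\M_{0,\A}\setminus M_{0,n}$ is the union of the images of the following morphisms. Each is injective and proper, hence finite, and its image is a prime divisor.
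\begin{itemize}
\item If $a_i+a_j\leq1$, let $x'$ denote the vector obtained from $x$ by replacing the two entries $x_i,x_j$ with their sum. The morphism $\chi\colon\M_{0,\A'}\to\M_{0,\A}$ puts both $p_i$ and $p_j$ at the merged marking.
\item If $I\sqcup J=\{1,\dots,n\}$ and $a_I,a_J>1$, the morphism
\[
\gamma\colon\M_{0,(\A|_I,1)}\times\M_{0,(\A|_J,1)}\to\M_{0,\A}
\]
glues two curves at their last markings. Its image is denoted $\Delta_I$.
\end{itemize}
Each of $\A'$, $(\A|_I,1)$ and $(\A|_J,1)$ has fewer than $n$ entries.

\begin{lemma}[Restriction to the boundary]\label{L:Boundary}
We have
\begin{align*}
\chi^*\pair{x}{y}&=\pair{x'}{y'},\\
\gamma^*\pair{x}{y}&=\mathrm{pr}_1^*\pair{(x|_I,1)}{(y|_I,1)}+\mathrm{pr}_2^*\pair{(x|_J,1)}{(y|_J,1)}.
\end{align*}
\end{lemma}
\begin{proof}
Under $\chi$, the class $L_x$ pulls back to $L_{x'}$. Under $\gamma$, the universal curve pulls back to the union of the two universal curves. On each of them, $\omega$ restricts to the relative dualizing sheaf twisted by the gluing section. So $L_x$ restricts to $L_{(x|_I,1)}$ and $L_{(x|_J,1)}$, and we add the two contributions.
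\end{proof}

The next formula is needed only for part (b) of the Main Result and for Theorem \ref{T:Models}.

\begin{lemma}[Pull-back under reduction]\label{L:Reduction}
For $\phi\colon\M_{0,\A}\to\M_{0,\B}$ as in \textup{(iii)},
\[
\pair{x}{y}=\phi^*\pair{x}{y}+\sum_{I:\ b_I\leq1<a_I}(1-x_I)(y_I-1)\Delta_I.
\]
\end{lemma}
\begin{proof}
By (ii), the curves with at least two nodes have codimension at least two, so we may discard them. For $I$ as in the sum, let $E_I\subset\C$ be the divisor swept out by the tails marked by $I$. The map $\rho$ contracts these disjoint divisors and is an isomorphism elsewhere. Hence $L_x-\rho^*L'_x$ is a combination of the $E_I$, where $L'_x$ is the analogous class on $\C'$. On a tail in $E_I$, the classes $L_x$, $\rho^*L'_x$ and $E_I$ have degrees $x_I-1$, $0$ and $-1$, the last by (ii). Therefore
\[
L_x=\rho^*L'_x+\sum_I(1-x_I)E_I.
\]
The same formula for $y$ gives $\rho_*L_y=L'_y$. Now multiply by $L_y$ and push forward, using the projection formula and $\pi_*(E_I\cdot L_y)=(y_I-1)\Delta_I$.
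\end{proof}

\section{Positivity on the universal curve}\label{S:Positivity}
Throughout this section, $\A$ is an arbitrary weight vector.

\begin{lemma}[Key Lemma]\label{L:Key}
There are effective divisors $Z_{ij}\sim\omega+\sigma_i+\sigma_j$ on $\C$, for $i<j$, such that $\bigcup_{i<j}\pi(Z_{ij})=\partial$.
\end{lemma}
\begin{proof}
On any fiber $C$, the sheaf $\cO_C(-p_j)$ has no sections and has Euler characteristic zero. By Serre duality, $\omega_C(p_j)$ has no cohomology, and so neither does $\omega(\sigma_j)$ on $\C$. Consider the residue sequence
\[
0\to\omega(\sigma_j)\to\omega(\sigma_i+\sigma_j)\to\cO_\C(\sigma_j)|_{\sigma_i}\to0.
\]
The restriction to $\sigma_i$ of the canonical section of $\cO_\C(\sigma_j)$ thus lifts to a section $\eta_{ij}$ of $\omega(\sigma_i+\sigma_j)$. By construction, $\eta_{ij}$ vanishes at $p_i$ if and only if $p_i=p_j$. Let $Z_{ij}$ be its divisor of zeros.

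If $C$ is smooth, then $\omega_C(p_i+p_j)$ is trivial, so $\eta_{ij}$ has a zero on $C$ if and only if $p_i=p_j$. If $C$ is singular, choose two markings $i<j$ on one tail. On any other tail $\omega_C(p_i+p_j)$ has degree $-1$, so $\eta_{ij}$ vanishes there. Hence a fiber meets some $Z_{ij}$ exactly when it lies over $\partial$.
\end{proof}

We now intersect $L_\A$ with these divisors and with the sections.

\begin{lemma}\label{L:Effective}
\hfill
\begin{itemize}
\item[(a)] $\pi_*(L_\A\cdot Z_{ij})$ is the class of an effective $\Q$-divisor with support $\pi(Z_{ij})$.
\item[(b)] $\pi_*(L_\A\cdot\sigma_l)$ is the class of an effective $\Q$-divisor, possibly zero, with support in $\partial$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $Y$ be a component of $Z_{ij}$. It has dimension $n-3$ and maps into $\partial$. So $\pi(Y)$ is a component of $\partial$, and the general fiber of $Y\to\pi(Y)$ is a curve. Then $\pi_*(L_\A\cdot Y)=d\cdot\pi(Y)$, where $d$ is the degree of $L_\A$ on that curve. Stability gives $d>0$.

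(b) Since $a_l<2<\sum a_i$, we can choose $b\in\Q^n$ with $0\leq b_i\leq a_i$ for all $i$, with $b_l=a_l$, and with $\sum b_i=2$. The vertices of the hypersimplex $\{x\in[0,1]^n:\sum x_i=2\}$ are the sums $e_i+e_j$ of two distinct basis vectors. Indeed, a vertex has at most one non-integral coordinate, and therefore none. So $b$ is a rational convex combination $\sum\lambda_{ij}(e_i+e_j)$, and
\[
L_\A=L_b+\sum_{i\neq l}(a_i-b_i)\sigma_i=\sum_{i<j}\lambda_{ij}Z_{ij}+\sum_{i\neq l}(a_i-b_i)\sigma_i.
\]
The divisor on the right is effective, and is disjoint from $\sigma_l$ over $M_{0,n}$. Its pull-back along $\sigma_l$ is the required divisor.
\end{proof}

\begin{proposition}\label{P:Support}
If $n\geq4$ and $y_i\geq\frac12$ for all $i$, then $\pair{\A}{y}$ is the class of an effective $\Q$-divisor whose support is exactly $\partial$.
\end{proposition}
\begin{proof}
The average of the $Z_{ij}$ has class $\omega+\frac2n\sum\sigma_l$. Hence
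\[
\pair{\A}{y}=\binom n2^{-1}\sum_{i<j}\pi_*(L_\A\cdot Z_{ij})+\sum_l\Bigl(y_l-\frac2n\Bigr)\pi_*(L_\A\cdot\sigma_l).
\]
Since $y_l\geq\frac12\geq\frac2n$, the claim follows from Lemmas \ref{L:Key} and \ref{L:Effective}.
\end{proof}

\section{Ample divisors on $\M_{0,\A}$}\label{S:Ample}

\subsection{Arbitrary weights}
The Nakai--Moishezon criterion \cite[Appendix A, Theorem 5.1]{Hartshorne} says that a $\Q$-Cartier divisor $D$ on a proper variety is ample if and only if $D^{\dim W}\cdot W>0$ for every closed subvariety $W$.

\begin{theorem}\label{T:Ample}
Let $\A$ be any weight vector, and let $y\in\Q^n$ satisfy $y_i\geq\frac12$ for all $i$. Then $\pair{\A}{y}$ is ample on $\M_{0,\A}$.
\end{theorem}
\begin{proof}
We use induction on $n$. For $n=3$ the space is a point. For $n\geq4$, Proposition \ref{P:Support} represents $\pair{\A}{y}$ by an effective divisor $D$ with support $\partial$.

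The vectors $y'$, $(y|_I,1)$ and $(y|_J,1)$ again have all entries at least $\frac12$. By Lemma \ref{L:Boundary} and induction, each $\chi^*D$ and each $\gamma^*D$ is ample. These morphisms are finite and their images cover $\partial$, so $D^{\dim W}\cdot W>0$ for every closed subvariety $W\subset\partial$, including points.

Now let $W\not\subset\partial$ have dimension $d>0$. Since $W$ is complete and $M_{0,n}$ is affine, $W$ meets $\partial$. Thus $D\cdot W$ is a nonzero effective $(d-1)$-cycle supported in $\partial$, and
\[
D^d\cdot W=D^{d-1}\cdot(D\cdot W)>0.\qedhere
\]
\end{proof}

\subsection{Small weights}
For the last range of $\alpha$, we use a weight vector whose stable curves are all smooth. Let $n\geq5$, and put
\[
e=\Bigl\lfloor\frac{n-1}2\Bigr\rfloor,\qquad f=\Bigl\lfloor\frac n2\Bigr\rfloor,\qquad
\B_n=\Bigl(\frac1e,\frac1f,\dots,\frac1f\Bigr)\in\Q^n.
\]
Then $2\leq e\leq f$ and $n=e+f+1$, and the entries of $\B_n$ have sum greater than $2$. For $t\in\Q$, write $\bt=(t,\dots,t)$. The computation below is similar to one in \cite{Fedorchuk}.

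\begin{lemma}\label{L:Small}
There is a class $\Theta$ on $\M_{0,\B_n}$ such that
\[
\pair{\bt}{\bh}=\bigl((n-2)t-1\bigr)\Theta\quad\text{for all }t\in\Q,
\]
and $\Proj\bigoplus_\ell H^0(\M_{0,\B_n},\ell\Theta)=(\PP^1)^n\git\SL_2$. If $n$ is odd, $\Theta$ is ample.
\end{lemma}
\begin{proof}
Suppose that a $\B_n$-stable curve had a node. The side not containing $p_1$ would carry at least $f+1$ markings. The other side would carry at most $e$, of total weight at most $1$, which is impossible.

So all fibers of $\C$ are smooth, and the open set $V\subset(\PP^1)^n$ of $\B_n$-stable configurations is a $\PGL_2$-torsor $q\colon V\to\M_{0,\B_n}$. Its complement has codimension at least two, since any two points may coincide. A line bundle on $V$ has at most one linearization for $\SL_2$ or for $\PGL_2$, as these groups are connected and have no nontrivial characters \cite[Proposition 1.4]{GIT}. By descent, $q^*$ is therefore injective on Picard groups.

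Let $H$ be the class of $\cO(1,\dots,1)$. The anticanonical bundle $\cO(2,\dots,2)$ is $\PGL_2$-linearized, so $H|_V=q^*\Theta$ for some $\Theta$. For $\ell$ even,
\[
H^0(\M_{0,\B_n},\ell\Theta)=H^0(V,\ell H)^{\SL_2}=H^0\bigl((\PP^1)^n,\ell H\bigr)^{\SL_2}.
\]
The $\Proj$ of this ring is, by definition, $(\PP^1)^n\git\SL_2$.

The universal curve pulls back to $V\times\PP^1$. If $\xi$ is the point class of the last factor, then $\omega=-2\xi$ and $\sum\sigma_i=n\xi+H$. Thus $L_{\bt}=(nt-2)\xi+tH$ and $L_{\bh}=(\frac n2-2)\xi+\frac12H$. Their product pushes forward to $((n-2)t-1)H$, which proves the formula.

If $n$ is odd, then $\B_n=\bt$ for $t=1/e$. So $\frac{e-1}{e}\Theta=\pair{\B_n}{\bh}$, which is ample by Theorem \ref{T:Ample}.
\end{proof}

\subsection{The divisors $D_k(c)$}
\begin{proof}[Proof of the Main Result]
Let $\A=\A^k_{n,m}$, and write $D_k(c)=\pair{x}{\bh}$ with $t=2c-1$, as in \eqref{E:Dk}.

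(a) The condition on $c$ says that $\frac1{k+1}<t\leq\frac1k$. So $x_I\leq1$ if and only if $a_I\leq1$. Provided that $m+nt>2$, it follows that $x$ is a weight vector with the same stable curves as $\A$, and Theorem \ref{T:Ample} shows that $\pair{x}{\bh}$ is ample.

The inequality $m+nt>2$ is clear if $m\geq2$. It holds if $m=1$, since then $n\geq k+1$. It also holds if $m=0$ and $n\geq2k+2$. This leaves $m=0$ and $n=2k+1$. If $k=1$, the space is a point. If $k\geq2$, then $\A=\B_n$ and $(n-2)t>\frac{2k-1}{k+1}\geq1$, so Lemma \ref{L:Small} applies.

(b) By (a), the class is a limit of ample classes, so it is nef. Here $t=\frac1{k+1}$ and $x=\A^{k+1}_{n,m}$. Suppose that $x$ is a weight vector, so that the reduction morphism $\phi$ is defined. A set $I$ with $x_I\leq1<a_I$ consists of exactly $k+1$ of the first $n$ markings, and so has $x_I=1$. Lemma \ref{L:Reduction} then gives $D_k(c)=\phi^*\pair{x}{\bh}$, and $\pair{x}{\bh}$ is ample on $\M_{0,x}$ by Theorem \ref{T:Ample}.
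\end{proof}

\begin{remark}
The target of the reduction morphism in (b) is undefined exactly when $(n,m)$ is $(k+1,1)$, $(2k+1,0)$ or $(2k+2,0)$. The class $D=D_k(\frac{k+2}{2k+2})$ can be identified in these cases too.

In the first, all fibers are smooth and $\sigma_{n+1}$ meets no other section. So $L_x=\frac1n\sum_{i\leq n}Z_{i,n+1}=0$, and $D=0$. In the other two, $D=0$ if $n\leq4$. If $n\geq5$, Lemmas \ref{L:Reduction} and \ref{L:Small} show that $D$ is the pull-back of $\frac{n-k-3}{k+1}\Theta$ from $\M_{0,\B_n}$. At most $n/2$ points of a configuration in $V$ coincide, so $V$ lies in the semistable locus and $\Theta$ is pulled back from the polarization of $(\PP^1)^n\git\SL_2$. Thus $D=0$ for $n=5$, and for $n\geq6$ it has degree zero on exactly the curves contracted by the map to this quotient.
\end{remark}

\subsection{Log canonical models}
\begin{proof}[Proof of Theorem \ref{T:Models}]
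Put $c=\frac1{2-\alpha}$ and $t=2c-1=\frac{\alpha}{2-\alpha}$. By (iv) and \eqref{E:Expand}, on $\M_{0,n}$ we have
\[
c(K_{\M_{0,n}}+\alpha\Delta)=c\psi-\Delta=\pair{\bt}{\bh}.
\]
Let $\B$ be any weight vector with $b_i\geq t$ for all $i$, and let $\phi\colon\M_{0,n}\to\M_{0,\B}$ be the reduction morphism. Lemma \ref{L:Reduction} gives
\[
c(K_{\M_{0,n}}+\alpha\Delta)=\phi^*\pair{\bt}{\bh}+\sum_{|I|\geq3,\ b_I\leq1}(1-t|I|)\Bigl(\frac{|I|}2-1\Bigr)\Delta_I,
\]
since the terms with $|I|=2$ vanish. We conclude as Simpson does. The coefficients are non-negative, because $t|I|\leq b_I\leq1$. Each $\Delta_I$ in the sum is $\phi$-exceptional: it maps into the locus where the markings in $I$ coincide, which has codimension $|I|-1\geq2$. Hence $c\,\phi_*(K_{\M_{0,n}}+\alpha\Delta)=\pair{\bt}{\bh}$. Moreover, adding an effective exceptional divisor to a pull-back from a normal variety does not change its sections, so
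\[
\M_{0,n}(\alpha)=\Proj\bigoplus_\ell H^0\bigl(\M_{0,\B},\ell\pair{\bt}{\bh}\bigr).
\]

In case 1, we have $\frac1{k+1}<t\leq\frac1k$, and we take $\B=\A^k_{n,0}$. Then $\pair{\bt}{\bh}=D_k(c)$ is ample by the Main Result, so the model is $\M_{0,\B}$.

In case 2, the range of $\alpha$ is empty unless $n\geq5$. We have $\frac1{n-2}<t\leq\frac1{\lfloor n/2\rfloor}$, and we take $\B=\B_n$. By Lemma \ref{L:Small}, $\pair{\bt}{\bh}$ is a positive multiple of $\Theta$, so the model is $(\PP^1)^n\git\SL_2$.
\end{proof}

\end{document}
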